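\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Pset}{\mathcal P}
\newcommand{\PI}{\mathbb P_{\mathcal I}}
\newcommand{\TT}{\mathbb T}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sse}{\subseteq}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\sm}{\text{-}\!\sum}
\renewcommand{\phi}{\varphi}

\title{Borel quotients add weak P-points}
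\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the generic ultrafilter $\G$ for an arbitrary analytic
quotient $\Pset(\omega)/\I$ that adds no reals.  If $\I$ is Borel,
then $\G$ is a weak P-point, and is not even in the closure of a ccc
set of other non-principal ultrafilters.  If $\I$ is analytic, then
$\G$ is either a P-point or Tukey below no basically generated
ultrafilter.  These results strengthen two theorems that Blass,
Dobrinen, and Raghavan proved for the single ideal $\Fin\otimes\Fin$.
Both are sharp in ZFC: the first fails for an analytic ideal and the
second for a coanalytic one.  We extend their theorems on the
smallness of the Tukey type of $\G$ to all iterated sums of $F_\sigma$
ideals, and we show that these theorems fail for an
$F_{\sigma\delta\sigma}$ ideal with a countably closed quotient.
\end{abstract}

\maketitle

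\section{Introduction}\label{intro}

Let $\I$ be an ideal on a countable set.  (Our ideals are proper and
contain the finite sets, and our ultrafilters are non-principal.)
When the quotient by $\I$ adds no reals, its generic filter $\G$ is an
ultrafilter in the extension.  Hru\v s\'ak and Verner
\cite[Theorem~2.5]{hv} determined, for analytic $\I$, when $\G$ is
forced to be a P-point.  This happens exactly when every
$\I$-positive set has a positive subset on which $\I$ is $F_\sigma$.
Our subject is what can be said about $\G$ in the remaining cases.

Two weakenings of the notion of P-point are relevant.  The first is
due to Kunen \cite{kunen} and the second to Dobrinen and Todorcevic
\cite{dt}.  We write $\omega^*$ for the space of ultrafilters on
$\omega$, and we give $\Pset(\omega)$ the Cantor topology.

\begin{df}
An ultrafilter $\U$ is a \emph{weak P-point} if it lies in the closure
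of no countable subset of $\omega^*-\{\U\}$.  It is \emph{basically
generated} if it has a base $\B$ such that any sequence in $\B$
converging to a member of $\B$ has an infinite subsequence whose
intersection is in $\U$.
\end{df}

Ultrafilters are directed by $\supseteq$ and can therefore be compared
in the Tukey order.  By \cite[Fact~6]{dt}, $\U\le_T\W$ holds exactly
when some $\sse$-preserving map $\W\to\U$ has a base for $\U$ as its
range.  For infinite $\kappa$, we have $[\kappa]^{<\omega}\le_T\U$
exactly when there is a $\kappa$-indexed family in $\U$ no infinite
subfamily of which has its intersection in $\U$.  The case
$\kappa=\cc$ says that $\U$ has the maximal Tukey type.

Blass, Dobrinen, and Raghavan \cite{bdr} analyzed the generic
ultrafilter for $\Fin\otimes\Fin$, which is not a P-point.  Besides
finding its partition properties and Rudin-Keisler predecessors, they
proved that it is a weak P-point, that it is not basically generated,
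that it is not Tukey above $[\omega_1]^{<\omega}$, and that only $\cc$
ultrafilters are Tukey below it.  They posed the problem of
investigating other analytic quotients.  Later work has dealt mostly
with the Fubini powers of $\Fin$.  Dobrinen \cite{dob} found the Tukey
types below the generic ultrafilters for the finite powers.  Benhamou
and Dobrinen \cite{bd} treat the transfinite powers and report
Dobrinen's result that their generic ultrafilters are neither
basically generated nor of maximal type.  For general analytic
quotients adding no reals, Benhamou, Dobrinen, and \"Ozalp \cite{bdo}
proved that $\G\ge_T\omega^\omega$.

We show that the first two of the four properties just listed hold, in
stronger forms, for reasons of definability alone.  A space is
\emph{ccc} if every family of disjoint open subsets of it is
countable.

\begin{thm}\label{main}
Suppose $\Pset(\omega)/\I$ adds no reals, and let $\G$ be its generic
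ultrafilter.  The following hold in $V[\G]$.
\begin{enumerate}
\item If $\I$ is Borel, then $\G$ lies in the closure of no ccc
  subspace of $\omega^*-\{\G\}$.  In particular, $\G$ is a weak
  P-point.
\item If $\I$ is analytic, then $\G$ is Tukey below some basically
  generated ultrafilter if and only if $\G$ is a P-point.
\item If $\I$ is analytic or coanalytic and $\Pset(\omega)/\I$ is
  countably closed, then the conclusions of both \textup{(1)} and
  \textup{(2)} hold.
\end{enumerate}
\end{thm}

Even for $\Fin\otimes\Fin$, these conclusions are stronger than the
ones stated in \cite{bdr}.  In Section~\ref{sec:gp} we derive them
from a single combinatorial property, that of being a \emph{groupwise
P-point}.  In Section~\ref{sec:gen} we establish that property for
generic ultrafilters.  This is fairly easy for countably closed
quotients.  When we know only that no reals are added, we need a
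determinacy argument and the boundedness theorem.

Section~\ref{sec:sum} shows that the definability assumptions in (1)
and (2) cannot be relaxed to ``analytic'' and ``coanalytic''
respectively.  For a set $A$ of pairs, let $A(n)=\{m:(n,m)\in A\}$.
The \emph{sum} $\U\sm_n\VV_n$ of ultrafilters consists of the sets $A$
with $\{n:A(n)\in\VV_n\}\in\U$.  It is a limit of copies of the
$\VV_n$, so it is never a weak P-point.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item There is an analytic ideal whose quotient adds no reals and
  whose generic ultrafilter is a sum of ultrafilters.
\item There is a coanalytic ideal whose quotient adds no reals and
  whose generic ultrafilter is basically generated but not a P-point.
\end{enumerate}
\end{thm}

The other two properties are the topic of Section~\ref{sec:tukey}.
The \emph{iterated sums of $F_\sigma$ ideals} form the smallest class
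that contains the $F_\sigma$ ideals on $\omega$ and contains
\[
\J\sm_n\I_n=\{A:\{n:A(n)\notin\I_n\}\in\J\}
\]
whenever $\J$ is an $F_\sigma$ ideal on $\omega$ and all $\I_n$ are in
the class.  This class includes all the countable Fubini powers of
$\Fin$.

\begin{thm}\label{tukey}
\leavevmode
\begin{enumerate}
\item The quotient by an iterated sum of $F_\sigma$ ideals adds no
  reals.  In $V[\G]$, we have $[\omega_1]^{<\omega}\not\le_T\G$, and
  at most $\cc$ ultrafilters on $\omega$ are Tukey below $\G$.
\item There is an $F_{\sigma\delta\sigma}$ ideal whose quotient is
  countably closed and whose generic ultrafilter has the maximal Tukey
  type.
\end{enumerate}
\end{thm}

Since $\Fin\otimes\Fin$ is also $F_{\sigma\delta\sigma}$, Borel
complexity does not decide between these two behaviors.  We have not
found the exact dividing line, and we do not attempt to generalize the
partition relations or the Rudin-Keisler classification of \cite{bdr}.

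\begin{prob}
For which Borel quotients adding no reals is the generic ultrafilter
Tukey above $[\omega_1]^{<\omega}$?
\end{prob}

\section{Groupwise P-points and Tame Ultrafilters}\label{sec:gp}

This section involves no forcing.  We introduce two properties of an
ultrafilter $\U$ on $\omega$ and relate them to the notions in
Theorem~\ref{main}.  For $f:\omega\to\omega$, we write
$B^f_n=\{m:f(m)<n\}$, and we call $f$ \emph{unbounded modulo $\U$} if
no $B^f_n$ is in $\U$.

\subsection{Groupwise P-points}

Following Blass and Laflamme \cite{bl}, call
$\N\sse\Pset(\omega)$ \emph{groupwise dense} if it is closed under
subsets and finite changes and if, for every sequence
$\langle F_j:j\in\omega\rangle$ of pairwise disjoint finite sets,
there is an infinite $a\sse\omega$ with $\bigcup_{j\in a}F_j\in\N$.
An intersection of countably many groupwise dense families is
groupwise dense: thin out $a$ once for each family and take a
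pseudo-intersection.

\begin{df}
$\U$ is a \emph{groupwise P-point} if, for every $f$ unbounded modulo
$\U$ and every groupwise dense $\N$, there is $A\in\U$ such that
$A\cap B^f_n\in\N$ for all $n$.
\end{df}

With the family of finite sets in place of $\N$, this would be the
definition of a P-point.

\begin{prop}\label{ccc}
A groupwise P-point $\U$ lies in the closure of no ccc subspace $K$ of
$\omega^*-\{\U\}$.
\end{prop}

\begin{proof}
Assume $K\ne\emptyset$, and for $A\sse\omega$ let $K_A$ be the set of
members of $K$ containing $A$.  The sets $K_C$ with $C\notin\U$ form a
base for $K$.  A maximal disjoint family of them is countable, so
there are $C_n\notin\U$ with $\bigcup_nK_{C_n}$ dense in $K$.  Let
$f(m)$ be the least $n$ such that $m\in C_n\cup\{n\}$.  Then $f$ is
unbounded modulo $\U$, and $C_n\sse B^f_{n+1}$.

The family $\N=\{A:K_A=\emptyset\}$ is groupwise dense.  Indeed, given
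disjoint finite sets $F_j$, let $a$ range over an uncountable almost
disjoint family of infinite sets.  The corresponding unions
$\bigcup_{j\in a}F_j$ determine disjoint open subsets of $K$, and one
of these must be empty.

Take $A\in\U$ with $A\cap B^f_n\in\N$ for all $n$.  Then the open set
$K_A$ misses every $K_{C_n}$, so it is empty.
\end{proof}

\subsection{Tame Ultrafilters}

Order $\omega^\omega$ pointwise.  For $c\in\omega^\omega$ and
$k\in\omega$, define $c^k\in\omega^\omega$ by
\[
c^k(i)=c(2^k(2i+1)).
\]
The number $c(0)$ and the sequences $c^k$ can be prescribed
independently, and $c^k$ involves only values $c(n)$ with $n>k$.

\begin{df}
An ideal $\K$ is \emph{tame} if there is a Borel, order-preserving map
$c\mapsto E_c$ from $\omega^\omega$ to $(\K,\sse)$ with cofinal range.
An ultrafilter $\U$ is \emph{tame} if there is a tame ideal $\K$,
disjoint from $\U$, such that
\begin{equation}\label{pip}
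\text{for any }C_0,C_1,\ldots\in\U\text{ there is }A\in\U
\text{ with all }A-C_n\in\K.
\end{equation}
\end{df}

Condition \eqref{pip} is the $\K$-pseudo-intersection property of
\cite{bd}.

\begin{la}\label{closure}
Each of the following ideals is tame, provided it is proper.
\begin{enumerate}
\item A countably generated ideal.
\item The ideal generated by countably many tame ideals.
\item $\K_f=\{A:A\cap B^f_n\in\K\text{ for all }n\}$, where $\K$ is
  tame and $f:\omega\to\omega$.
\end{enumerate}
\end{la}

\begin{proof}
In (1), with generators $C_k$, send $c$ to $\bigcup_{k\le c(0)}C_k$.
In (2), with given maps $E^k$, send $c$ to
$\bigcup_{k\le c(0)}E^k_{c^k}$.  In (3), send $c$ to
$\bigcup_k(E_{c^k}\cap f^{-1}\{k\})$.
\end{proof}

The proof of the next lemma is modeled on Kat\v etov's representation
of Borel functions as limits along filters; see \cite{kat,dsr}.

\begin{la}\label{represent}
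If $\U$ is not tame, then for each Borel $S\sse2^\omega$ there is a
continuous $g:2^\omega\to\Pset(\omega)$ with $S=g^{-1}(\U)$.
\end{la}

\begin{proof}
Say that $S$ is \emph{represented} by $(g,\K)$ if $g$ is continuous,
$\K$ is a tame ideal disjoint from $\U$, $\omega-g(x)\in\K$ for
$x\in S$, and $g(x)\in\K$ for $x\notin S$.  Clopen sets are
represented, and so are complements of represented sets.  It remains
to represent $S=\bigcap_kS_k$, given that $S_k$ is represented by
$(g_k,\K^k)$.

The ideal $\K$ generated by all the $\K^k$ is tame and disjoint from
$\U$, so \eqref{pip} fails for some sets $C_n\in\U$.  Shrinking and
reindexing them, we may assume that they decrease, start with
$\omega$, and have empty intersection.  Then $C_n=\omega-B^f_n$ for
some $f$ unbounded modulo $\U$, and the failure of \eqref{pip} says
that $\K_f\cap\U=\emptyset$.  So the ideal $\K'$ generated by $\K_f$
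and the sets $B^f_n$ is tame and disjoint from $\U$.  It includes
$\K$.  Put
\[
g(x)=\{m:m\in g_k(x)\text{ for all }k\le f(m)\}.
\]
This map is continuous.  If $x\in S$, then
$B^f_n-g(x)\sse\bigcup_{k<n}(\omega-g_k(x))$ for every $n$, so
$\omega-g(x)\in\K_f$.  If $x\notin S_k$, then
$g(x)\sse g_k(x)\cup B^f_k\in\K'$.  Thus $(g,\K')$ represents $S$.
\end{proof}

\subsection{Ultrafilters Below Basically Generated Ones}

\begin{prop}\label{bg}
Suppose $\U$ is Tukey below a basically generated ultrafilter.  Then
$\U$ is tame.  If $\U$ is also a groupwise P-point, then it is a
P-point.
\end{prop}

\begin{proof}
Let $\B$ witness that the larger ultrafilter is basically generated,
and restrict a monotone cofinal map to $\B$.  We obtain
$\phi:\B\to\U$ whose range is a base for $\U$ and which satisfies
\begin{equation}\label{conv}
\text{if }u_n\to u\text{ in }\B,\text{ then }
\bigcap_{n\in Y}\phi(u_n)\in\U\text{ for some infinite }Y.
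\end{equation}
Let $O$ range over a countable base of nonempty open subsets of the
space $\B$.

We first prove tameness.  Call $O$ \emph{good} if there is $A\in\U$
such that every $E\sse A$ with $E\notin\U$ is disjoint from $\phi(v)$
for some $v\in O$.  By recursion, choose pairwise disjoint sets
$E_{O,i}\notin\U$, for $i<2$ and all $O$ that are not good, so that
$E_{O,i}$ meets $\phi(v)$ for every $v\in O$.  This is possible
because the complement of the finitely many sets already chosen is in
$\U$.  One of the two disjoint sets $\bigcup_OE_{O,i}$ is not in $\U$
and hence is disjoint from some $\phi(u)$.  Then every $O$ containing
$u$ is good.  Let $\langle O_n\rangle$ be a decreasing neighborhood
base at $u$, and let $A_n\in\U$ witness that $O_n$ is good.

Let $\K$ be generated by the finite sets and the sets $\omega-A_n$.
Given $C_n\in\U$, which we may take to be decreasing, choose
$u_n\in O_n$ with $\phi(u_n)$ disjoint from $A_n-C_n$.  Let
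$A=\bigcap_{n\in Y}\phi(u_n)\in\U$ be as in \eqref{conv}.  For each
$m$, and any $n\ge m$ in $Y$, we have
$A-C_m\sse A-C_n\sse\omega-A_n$.  So \eqref{pip} holds, and $\U$ is
tame.

Now suppose that $\U$ is a groupwise P-point and that $f$ is neither
constant nor finite-to-one on any set in $\U$.  For each $O$ and $n$,
the family
\[
\N_{O,n}=\{X:\text{no }v\in O\text{ has }\phi(v)\cap B^f_n\sse^*X\}
\]
is closed under subsets and finite changes.  Let $\N$ be the
intersection of those $\N_{O,n}$ that are groupwise dense.  Choose
$u\in\B$ anew, so that $\phi(u)\cap B^f_n\in\N$ for all $n$, and let
$\langle O_n\rangle$ be a decreasing neighborhood base at this $u$.
Since $\phi(u)\cap B^f_n\notin\N_{O_n,n}$, the family $\N_{O_n,n}$ is
not groupwise dense.  Let $\langle F^n_j:j\in\omega\rangle$ be a
sequence of disjoint finite sets witnessing this.

A finite set meets only finitely many terms of each such sequence.  So
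we can pick terms one at a time, returning to each $n$ infinitely
often, to get infinite sets $a_n$ for which the unions
$X_n=\bigcup_{j\in a_n}F^n_j$ are pairwise disjoint.  As
$X_n\notin\N_{O_n,n}$, there is $u_n\in O_n$ with
$\phi(u_n)\cap B^f_n\sse^*X_n$.  Then
$\phi(u_m)\cap\phi(u_n)\cap B^f_m$ is finite whenever $m<n$.  Hence
$f$ is finite-to-one on the intersection of any infinitely many of the
$\phi(u_n)$, contrary to \eqref{conv}.
\end{proof}

\section{Ultrafilters Added by Definable Quotients}\label{sec:gen}

In this section we prove Theorem~\ref{main}.  We force with the set
$\PI$ of $\I$-positive sets, ordered by inclusion, and we assume
throughout that no reals are added.

\subsection{Basic Properties}

We have $p\Vdash X\in\dot\G$ if and only if $p-X\in\I$.  Any
$\omega$-sequence in $V[\G]$ of elements of $V$ is decided by an
$\omega$-sequence of conditions, which is coded by a real.  So all
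such sequences belong to $V$.

\begin{la}\label{borel-tame}
If $\I$ is Borel, then $\G$ is tame in $V[\G]$.
\end{la}

\begin{proof}
Let $\I$ be $\mathbf\Sigma^0_\alpha$, and let $S\sse2^\omega$ be Borel
but not $\mathbf\Pi^0_\alpha$.  If $\G$ is not tame, then
Lemma~\ref{represent} gives a continuous $g$ with $S=g^{-1}(\G)$.  As
$g$ is coded by a real, it is in $V$, and some $p\in\G$ forces this
equation.  So $p-g(x)\in\I$ for $x\in S$, and $p\cap g(x)\in\I$ for
$x\notin S$.  But then $S=\{x:p\cap g(x)\notin\I\}$ is
$\mathbf\Pi^0_\alpha$.
\end{proof}

If $\I$ is analytic or coanalytic, then its restriction to any
positive set $r$ has the Baire property.  By the theorem of
Jalali-Naini and Talagrand \cite{tal}, there are then pairwise
disjoint finite sets $F_j\sse r$ such that the union of any infinitely
many of them is positive.  We call these \emph{blocks for $r$}.

\subsection{Countably Closed Quotients}

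Call a condition $p^*$ \emph{bad} if there are $f:\omega\to\omega$ and
a name $\dot\N$ such that $p^*$ forces $f$ and $\dot\N$ to witness
that $\dot\G$ is not a groupwise P-point.  If $\G$ is not a groupwise
P-point, then it contains a bad condition.  The next lemma shows that,
below a bad condition, $\I$ is closed under certain infinite unions.
The function $\tau$ in it allows an opponent to interfere with the
construction.

\begin{la}\label{unions}
Let $\I$ be analytic or coanalytic, and let $r_0$ be a positive subset
of a bad condition.  Let $\tau$ assign to each nonempty finite
sequence of positive sets a positive subset of its last term.  Then
there are positive sets $p_i,t_i\sse r_i$, where
$r_{i+1}=\tau(p_0,\dots,p_i)$, such that
\begin{enumerate}
\item each natural number is in only finitely many $t_i$, and
\item if $Y_i\sse t_i$ and $Y_i\in\I$ for all $i$, then
  $\bigcup_iY_i\in\I$.
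\end{enumerate}
\end{la}

\begin{proof}
Fix $f$ and $\dot\N$ witnessing badness.  Then $r_0\cap B^f_n\in\I$
for all $n$.  At the start of stage $i$ we have $r_i$ and, for each
$l<i$, a sequence $\langle F^l_j\rangle$ of blocks and an infinite set
$a^l_i\sse\omega$.  Choose blocks $\langle F^i_j\rangle$ for
$r_i-B^f_i$, and put $a^i_i=\omega$.  For $l\le i$ and $m\in\omega$,
choose $j(l,m)\in a^l_i$, increasing in $m$, so that the finite sets
\[
H_m=\bigcup_{l\le i}F^l_{j(l,m)}
\]
are pairwise disjoint.  Since no reals are added, there are a positive
$p_i\sse r_i$ and an infinite $a$ such that
$p_i\Vdash\bigcup_{m\in a}H_m\in\dot\N$.  Put
$a^l_{i+1}=\{j(l,m):m\in a\}$ for $l\le i$.  This completes stage $i$.

Let $a^l$ be an infinite set almost included in $a^l_i$ for all
$i\ge l$, and let $t_l=\bigcup_{j\in a^l}F^l_j$.  This is a positive
subset of $r_l-B^f_l$, so (1) holds.  Since $\dot\N$ is forced to be
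closed under subsets and finite changes,
\[
p_i\Vdash t_0\cup\dots\cup t_i\in\dot\N.
\]

Suppose that $Y=\bigcup_iY_i$, as in (2), is positive.  For $l>i$ we
have $t_l\sse p_i$, so $Y-p_i\sse Y_0\cup\dots\cup Y_i\in\I$.  Thus
$Y$ forces every $p_i$ into $\dot\G$.  Also
$Y\cap B^f_n\sse t_0\cup\dots\cup t_n$.  So $Y$ forces that
$Y\in\dot\G$ and that $Y\cap B^f_n\in\dot\N$ for all $n$.  As
$Y\sse r_0$, this contradicts badness.
\end{proof}

\begin{cor}\label{closed}
If $\I$ is analytic or coanalytic and $\Pset(\omega)/\I$ is countably
closed, then $\G$ is a groupwise P-point.
\end{cor}

\begin{proof}
Otherwise there are sets $t_i$ as in Lemma~\ref{unions}, for any
choice of $\tau$.  Let $T_k=\bigcup_{i\ge k}t_i$, and choose a
positive $q\sse T_0$ with $q-T_k\in\I$ for all $k$.  By (1), $q$ is
the union of the sets $(q\cap t_i)-T_{i+1}$.  By (2), $q\in\I$, a
contradiction.
\end{proof}

\subsection{Tame Generic Ultrafilters}

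We now replace countable closure by tameness.  The proof uses the
standard device of unfolding a game with analytic payoff.  The
interleaving of two plays in Claim~\ref{one} comes from the analysis
of the P-point game of Galvin and McKenzie.

\begin{thm}\label{game}
If $\I$ is analytic and $\G$ is tame in $V[\G]$, then $\G$ is a
groupwise P-point in $V[\G]$.
\end{thm}

\begin{proof}
Suppose not.  A tame ideal is coded by a real.  So we have in $V$ a
tame ideal $\K$, with its map $c\mapsto E_c$, and a bad condition
$p^*$ forcing that $\K$ witnesses the tameness of $\dot\G$.  In
particular, $E_c\cap p^*\in\I$ for all $c$.  Fix a continuous
surjection $w\mapsto Z_w$ from $\omega^\omega$ onto $\I$.

Consider the following game in $V$, in which $q_{-1}=p^*$.  In round
$k$,
\begin{itemize}
\item player I chooses a positive $p_k\sse q_{k-1}$ and a symbol
  $e_k\in\omega\cup\{*\}$;
\item player II then chooses a positive $q_k\sse p_k$ and a number
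  $c(k)\in\omega$.
\end{itemize}
Round $k$ is \emph{active} if $e_k\ne*$ and \emph{passive} otherwise.
Player I wins if infinitely many rounds are active and, with
$w\in\omega^\omega$ listing the symbols of the active rounds in order,
\[
p_k\cap E_{c^k}\sse Z_w\quad\text{for every active round }k.
\]
When the set of moves is given the discrete topology, the payoff set
is Borel.  By Martin's theorem, which applies to Borel games on any
set \cite[20.5]{kechris}, one player has a winning strategy.  The next
two claims therefore give a contradiction.

\begin{claim}\label{one}
Player I has no winning strategy.
\end{claim}

\begin{proof}
Let $\sigma$ be one.  Work in an extension $V[\G]$ where $\G$ contains
the first set played by $\sigma$, and hence contains $p^*$.  We choose
for each $u\in\omega^{<\omega}$ a position, consistent with $\sigma$,
in which II has played the numbers $u$ and I has just played
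$(p_u,e_u)$ in round $|u|$, with $p_u\in\G$.  We require the position
for $u^\frown n$ to extend the one for $u$.  This can be done because,
as $q$ varies, the sets with which $\sigma$ answers the move $(q,n)$
form a family in $V$ that is dense below $p_u$.

Every $c\in\omega^\omega$ now determines a play consistent with
$\sigma$.  This play belongs to $V$, so it is won by I.  By
\eqref{pip}, fix $q\in\G$ with $q-p_u\in\K$ for all $u$.

We construct two sequences $c_0,c_1\in\omega^\omega$.  Stage $j$
lengthens the part of $c_\epsilon$ defined so far, where $\epsilon$ is
the parity of $j$.  We shall also promise values for certain of the
sequences $(c_\epsilon)^k$.  Such a promise will be made at most once
for each $\epsilon$ and $k$, at a time when exactly $k$ terms of
$c_\epsilon$ are defined.  So all the promises can be kept.

At stage $j$, append one or more terms to $c_\epsilon$, using promised
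values where there are any and $0$ elsewhere, until a sequence $u$
with $e_u\ne*$ is reached.  This must happen, since otherwise we would
get a play consistent with $\sigma$ having only finitely many active
rounds.  Put $k_j=|u|$ and $A_j=p_u$.  If $j>0$, choose $h$ with
$(q-A_j)\cup\{j-1\}\sse E_h$, and promise that
$(c_{1-\epsilon})^{k_{j-1}}=h$.

Let $w_0$ and $w_1$ be the sequences produced by I in the plays for
$c_0$ and $c_1$.  Since I wins both plays,
\[
A_j\cap\bigl((q-A_{j+1})\cup\{j\}\bigr)\sse Z_{w_0}\cup Z_{w_1}
\quad\text{for all }j.
\]
If $m\in q\cap A_0$, then either $m\in A_m$ or $m\in A_j-A_{j+1}$ for
some $j<m$.  Hence $q\cap A_0\sse Z_{w_0}\cup Z_{w_1}\in\I$.  This is
absurd, since $q\cap A_0\in\G$.
\end{proof}

\begin{claim}\label{two}
Player II has no winning strategy.
\end{claim}

\begin{proof}
Work in $V$, and let $\tau$ be such a strategy.  Fix a bijection
$i\mapsto(\nu(i),\mu(i))$ from $\omega$ to $\omega^2$.  For
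$s\in\omega^{<\omega}$ we define a position $\pi_s$, consisting of
complete rounds played according to $\tau$, and a positive set $A_s$.
Let $\pi_\emptyset$ be empty and $A_\emptyset=p^*$.

Given $\pi_s$, let $r_0$ be the last set II played in it, or $p^*$ if
$s$ is empty.  Apply Lemma~\ref{unions} to $r_0$ and to the function
giving the sets with which $\tau$ answers in a run of passive rounds
after $\pi_s$.  We obtain an infinite passive continuation of $\pi_s$
and sets $t_i$, such that I may legally play $t_i$ after $i$ rounds of
this continuation.  Let $\pi_{s^\frown i}$ consist of $\pi_s$, these
$i$ passive rounds, and one active round in which I plays
$(t_i,\nu(i))$ and $\tau$ answers.  Put $A_{s^\frown i}=t_i$.  Then
$A_{s^\frown i}\sse A_s$, and
\begin{equation}\label{add}
\text{if }Y_i\sse A_{s^\frown i}\text{ and }Y_i\in\I
\text{ for all }i,\text{ then }\bigcup_iY_i\in\I.
\end{equation}

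A position consisting of the first $k+1$ rounds of some $\pi_s$ is
determined by which of its rounds are active.  So for each $k$ there
are only finitely many such positions, and we can let $h(k)$ bound the
numbers that II plays in round $k$ of all of them.  For nonempty $s$,
let $k(s)$ be the index of the last round of $\pi_s$, and put
\[
X_s=A_s\cap E_{h^{k(s)}}\in\I.
\]
Put $X_\emptyset=\emptyset$.

For $w\in\omega^\omega$ and $v\in\omega^{<\omega}$, let $s(w,v)$ be
the sequence $s$ with $\nu\circ s=w\restr|v|$ and $\mu\circ s=v$.
Define the tree
\[
S_w=\{v:X_{s(w,v\restr n)}\sse Z_w\text{ for all }n\le|v|\}.
\]
This tree is well-founded.  Indeed, if $b$ were an infinite branch,
the positions $\pi_{s(w,b\restr n)}$ would combine into a play
according to $\tau$ in which I produces $w$ and II produces some
$c\le h$.  Since $E_{c^k}\sse E_{h^k}$ for all $k$, player I would win
it.  The map $w\mapsto S_w$ is Borel, so by the boundedness theorem
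\cite[31.2]{kechris} the ranks of these trees have a countable bound.
Fix a well-founded tree $S\sse\omega^{<\omega}$ whose rank exceeds
that bound.

The tree $T=\{s:\mu\circ s\in S\}$ is also well-founded.  Let $Y_s$ be
the union of the sets $X_t$ for $t\in T$ extending $s$.  Then
$Y_s\sse A_s$, and $Y_s=X_s\cup\bigcup_iY_{s^\frown i}$ for $s\in T$,
while $Y_s=\emptyset$ for $s\notin T$.  Induction on $T$, using
\eqref{add}, shows that every $Y_s$ is in $\I$.  Thus
$Y_\emptyset=Z_w$ for some $w$.  For every $v\in S$ we have
$s(w,v)\in T$ and therefore $X_{s(w,v)}\sse Z_w$.  So $S\sse S_w$,
contrary to the choice of $S$.
\end{proof}

This completes the proof of Theorem~\ref{game}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\I$ is Borel, then $\G$ is a groupwise P-point by
Lemma~\ref{borel-tame} and Theorem~\ref{game}.  So (1) follows from
Proposition~\ref{ccc}.

Suppose $\I$ is analytic and $\G$ is Tukey below a basically generated
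ultrafilter.  Then $\G$ is tame by Proposition~\ref{bg}, a groupwise
P-point by Theorem~\ref{game}, and a P-point by Proposition~\ref{bg}
again.  Conversely, a P-point is basically generated, with itself as
the base \cite[Theorem~14]{dt}.  This proves (2).

Part (3) follows from Corollary~\ref{closed} and
Propositions~\ref{ccc} and \ref{bg}.
\end{proof}

\section{Generic Ultrafilters That Are Sums}\label{sec:sum}

This section contains the proof of Theorem~\ref{sharp}.  Part (2)
needs only a familiar example.  Let $\I$ consist of the subsets of
$[\omega]^2$ that include no $[a]^2$ with $a$ infinite.  This family
is coanalytic, and it is an ideal by Ramsey's theorem.  The map
$a\mapsto[a]^2$ is a dense embedding of $([\omega]^\omega,\sse)$ into
$\PI$.  So no reals are added, and $\G$ is generated by the sets
$[a]^2$ for $a$ in a selective ultrafilter $\U$.  Identifying
$[\omega]^2$ with the set of increasing pairs, we get
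$\G=\U\sm_n\U$.  This is not a P-point, and it is basically generated
by \cite[Theorem~16]{dt}.

For part (1), we shall let reals $x$ code approximations to the
summands of the desired sum.  The first coordinate of $\G$ will record
which approximations have been chosen.  The main difficulty is to keep
the ideal analytic.  We achieve this by arranging that each set is
sensitive to only countably many codes.

\subsection{Countable Supports}

Identify $\Omega=\Pset(2^\omega)$ with the product space
$2^{(2^\omega)}$.  A finite partial function $\rho$ from $2^\omega$ to
$2$ determines a basic open set $[\rho]\sse\Omega$.  The countable set
$D$ of clopen subsets of $2^\omega$ is dense in $\Omega$.  For
$a\sse D$, let $\overline a$ be its closure in $\Omega$, and let
$R(a)$ be the closure of the interior of $\overline a$.  Then
$R(a\cup a')=R(a)\cup R(a')$, $R(D)=\Omega$, and $R(a)=\emptyset$ for
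finite $a$.  The sets
\[
P_x=\{d\in D:x\in d\}\qquad(x\in2^\omega)
\]
form the usual independent family on $D$.  We have
$R(P_x)=\{z:x\in z\}$ and $R(D-P_x)=\{z:x\notin z\}$.

\begin{la}\label{support}
There are Borel maps $s_n:\Pset(D)\to2^\omega$ such that, writing
$S(a)=\{s_n(a):n\in\omega\}$, whether $z\in R(a)$ depends only on $a$
and $z\cap S(a)$.  The relation $F\in R(a)$, for finite
$F\sse2^\omega$, is Borel in $(F,a)$.
\end{la}

\begin{proof}
Let $M(a)$ be the set of $\sse$-minimal $\rho$ such that
$[\rho]\sse\overline a$.  The interior of $\overline a$ is
$\bigcup_{\rho\in M(a)}[\rho]$.  If $M(a)$ were uncountable, it would
contain distinct $\rho_0,\rho_1,\dots$ whose domains form a
$\Delta$-system and which have a common restriction $\rho$ to the
root.  Then $\bigcup_i[\rho_i]$ would be dense in $[\rho]$, giving
$[\rho]\sse\overline a$ and contradicting minimality.  So $M(a)$ is
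countable.

Code finite partial functions by lexicographically increasing tuples
of reals together with their values.  The codes form a
$\sigma$-compact space.  We have $[\rho]\not\sse\overline a$ if and
only if some $\rho'\supseteq\rho$ satisfies
$[\rho']\cap a=\emptyset$.  The set of such triples $(a,\rho,\rho')$
is $\sigma$-compact, and so is its projection.  Hence the relation
$\rho\in M(a)$ is Borel.  By the Lusin-Novikov theorem
\cite[18.10]{kechris}, a Borel relation with countable sections is a
countable union of Borel graphs.  So we can enumerate $M(a)$ in a
Borel way, and we can choose the $s_n$ so that $S(a)$ includes the
domains of all members of $M(a)$.

Finally, $z\in R(a)$ if and only if the restriction of the
characteristic function of $z$ to each finite subset of $S(a)$ is
compatible with some $\rho\in M(a)$.  Both assertions follow.
\end{proof}

\subsection{Codes and Large Sets}

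Let $\bot$ be a new symbol, and fix a Borel bijection from $2^\omega$
to
\[
(2^\omega\cup\{\bot\})^\omega\times([\omega]^\omega)^D\times2^\omega.
\]
Write the first two components of the image of $x$ as
$\langle x^{(k)}:k\in\omega\rangle$ and
$\langle b^x_d:d\in D\rangle$.  The third component ensures that
continuum many $x$ share any given first two components.  Put
$b^\bot_d=\omega$ and $P_\bot=D$.  Write $y\preceq x$ if $y$ is
obtained from $x$ by finitely many (possibly zero) applications of the
operations $z\mapsto z^{(k)}$.

Let $\TT$ be the smallest set that contains $\bot$ and contains $x$
whenever all $x^{(k)}$ are in $\TT$ and
\begin{equation}\label{code}
x^{(k)}\preceq x^{(k+1)}\quad\text{and}\quad
b^x_d\sse^*b^{x^{(k)}}_d\qquad\text{for all $k$ and $d$.}
\end{equation}
On $\TT$, the relation $\preceq$ is a well-founded partial order with
least element $\bot$, and $y\preceq x$ implies $b^x_d\sse^*b^y_d$.
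For $x\in\TT-\{\bot\}$, we have $y\prec x$ if and only if
$y\preceq x^{(k)}$ for some $k$, or equivalently for all large $k$.  A
real $x$ is in $\TT$ exactly when each of the countably many reals
$y\preceq x$ satisfies \eqref{code} and there is no infinite sequence
$x,x^{(k_0)},(x^{(k_0)})^{(k_1)},\dots$.  Thus $\TT$ is coanalytic.

\begin{df}
Let $a\sse D$, and let $F$ range over finite subsets of $2^\omega$.
We define by recursion on $x\in\TT$ when $a$ is
\emph{$(x,F)$-large}.  It is $(\bot,F)$-large if $F\in R(a)$.  For
$x\ne\bot$, it is $(x,F)$-large if it is
$(x^{(k)},F\cup\{x\})$-large for infinitely many $k$.  We say
\emph{$x$-large} for $(x,\emptyset)$-large.
\end{df}

\begin{la}\label{large}
Let $x,y\in\TT$.
\begin{enumerate}
\item $a\cup a'$ is $(x,F)$-large if and only if $a$ or $a'$ is.  The
  set $D$ is $(x,F)$-large, and finite sets are not.
\item Whether $a$ is $(x,F)$-large depends on $F$ only through
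  $F\cap S(a)$.
\item If $y\in F$ or $y\preceq x$, then $D-P_y$ is not $(x,F)$-large.
  Otherwise $P_y$ is not $(x,F)$-large.
\end{enumerate}
Moreover, the relation ``$x\in\TT$ and $a$ is $x$-large'' is
coanalytic.
\end{la}

\begin{proof}
Items (1)--(3) are proved by induction on $x$, the case $x=\bot$ being
the properties of $R$ listed above.  The inductive steps for (1) and
(2) are immediate.  For (3), note that if $y\in F$ or $y\preceq x$,
then ``$y\in F\cup\{x\}$ or $y\preceq x^{(k)}$'' holds for all large
$k$, and that otherwise it holds for no $k$.

The pairs $(y,F)$ consulted in deciding whether $a$ is $x$-large are
indexed, in a Borel way, by the finite sequences of operations leading
from $x$ to $y$.  By Lemma~\ref{support}, it is a Borel condition on
$(a,x,t)$ that $t:\omega^{<\omega}\to2$ assigns truth values to these
pairs in accordance with the recursion.  For $x\in\TT$, such
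assignments exist and all of them give the correct values.  So the
relation in question says that $x\in\TT$ and that every such $t$
assigns ``true'' to the empty sequence.
\end{proof}

\begin{la}\label{extend}
Let $x_0\preceq x_1\preceq\cdots$ be in $\TT$, and let $a$ be
$x_k$-large for all $k$.  For each $d$, let $b_d$ be an infinite set
almost included in every $b^{x_k}_d$.  Then there is $x\in\TT$ such
that $x_k\prec x$ for all $k$, $b^x_d=b_d$ for all $d$, and
$a\cap P_x$ is $x$-large.
\end{la}

\begin{proof}
Among the continuum many $x$ with $x^{(k)}=x_k$ and $b^x_d=b_d$,
choose one outside $S(a)$.  Then $x\in\TT$.  By Lemma~\ref{large}(2),
$a$ is $(x_k,\{x\})$-large for all $k$, so it is $x$-large.  By (1)
and (3) of that lemma, so is $a\cap P_x$.
\end{proof}

\subsection{The Ideal}

For $A\sse D\times\omega$ and $x\in2^\omega\cup\{\bot\}$, let
\[
A[x]=\{d\in D:A(d)\cap b^x_d\text{ is infinite}\}.
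\]
Say that $A$ is \emph{large at $x$} if $x\in\TT$ and $A[x]$ is
$x$-large.  Let $\I$ consist of the sets that are large at no $x$.  By
Lemma~\ref{large}(1), $\I$ is an ideal containing every column
$\{d\}\times\omega$.

\begin{prop}\label{analytic}
The ideal $\I$ is analytic.
\end{prop}

\begin{proof}
Define Borel maps $m_u$, for $u\in\omega^{<\omega}$, by
$m_\emptyset(A)=\bot$ and $m_{u^\frown n}(A)=s_n(A[m_u(A)])$.  The set
$M=\{m_u(A):u\in\omega^{<\omega}\}$ contains $\bot$ and includes
$S(A[y])$ for each $y\in M$.  We show that if $A$ is large at some
$x$, then it is large at a member of $M$.  It then follows from the
last part of Lemma~\ref{large} that the complement of $\I$ is a
countable union of coanalytic sets.

Consider the pairs $(y,F)$ such that $y\preceq x$,
$F\cap M=\emptyset$, and $A[x]$ is $(y,F)$-large.  One such pair is
$(x,\emptyset)$.  Choose one with $y$ minimal.  If $y\notin M$, then
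$y\ne\bot$, and $(y^{(k)},F\cup\{y\})$ is another such pair for some
$k$, contrary to minimality.  So $y\in M$.  Since $y\preceq x$, we
have $A[x]\sse A[y]$, so $A[y]$ is $(y,F)$-large.  But $F$ is disjoint
from $S(A[y])$.  By Lemma~\ref{large}(2), $A$ is large at $y$.
\end{proof}

Call $(a,x)$ a \emph{standard pair} if $x\in\TT$ and $a$ is an
$x$-large subset of $P_x$.  For such a pair, let
\[
Q(a,x)=\{(d,m):d\in a\text{ and }m\in b^x_d\}.
\]
This set is large at $x$, so it is a condition in $\PI$.  If
$A\sse Q(a,x)$, then $A[y]\sse P_x$ for all $y$.  So
Lemma~\ref{large}(3) gives the following.
\begin{equation}\label{above}
\text{If a subset of }Q(a,x)\text{ is large at }y,\text{ then }
x\preceq y.
\end{equation}

\begin{la}\label{dense}
Let $A$ be large at $y$, and let $C\sse\omega$.  There is a standard
pair $(a,x)$ such that $y\prec x$, $Q(a,x)\sse A$, and each $b^x_d$ is
included in or disjoint from $C$.
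\end{la}

\begin{proof}
Choose infinite sets $b_d\sse b^y_d$, each included in or disjoint
from $C$, with $b_d\sse A(d)$ for $d\in A[y]$.  Apply
Lemma~\ref{extend} to the set $A[y]$ and the constant sequence
$x_k=y$, and let $a=A[y]\cap P_x$.
\end{proof}

\begin{prop}\label{noreals}
Forcing with $\PI$ adds no reals.
\end{prop}

\begin{proof}
Let a condition and dense open sets $\mathcal D_k$ be given.  By
Lemma~\ref{dense} and \eqref{above}, there is a $\sse$-decreasing
sequence of conditions $Q(a_k,x_k)\in\mathcal D_k$ below the given
one, with $x_0\prec x_1\prec\cdots$.  The sets $a_k$ then decrease as
well.  It suffices to find a condition included modulo $\I$ in every
$Q(a_k,x_k)$.

By Lemma~\ref{large}(3), $a_k-P_{x_{k+1}}$ is $x_k$-large.  Hence
\[
a=\bigcup_k(a_k-P_{x_{k+1}})
\]
is $x_k$-large for every $k$.  Let $b_d$ be an infinite
pseudo-intersection of the sets $b^{x_k}_d$, and take $x$ from
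Lemma~\ref{extend}.  We claim that $A=Q(a\cap P_x,x)-Q(a_k,x_k)$ is in
$\I$ for each $k$.  Suppose $A$ were large at $z$.  Then $x\preceq z$
by \eqref{above}.  For $d\in a_k$, the section
$A(d)\sse b_d-b^{x_k}_d$ is finite, so
\[
A[z]\sse a-a_k\sse\bigcup_{j<k}(D-P_{x_{j+1}}).
\]
Since $x_{j+1}\preceq z$ for all $j$, this union is not $z$-large, a
contradiction.
\end{proof}

\begin{prop}\label{issum}
In $V[\G]$, the ultrafilter $\G$ is a sum of ultrafilters.
\end{prop}

\begin{proof}
Let $X$ be the set of $x$ such that $Q(a,x)\in\G$ for some standard
pair $(a,x)$.  By Lemma~\ref{dense}, these conditions form a base for
$\G$.  By \eqref{above}, $X$ is therefore directed by $\preceq$.  So
for each $d\in D$, the sets almost including some $b^x_d$ with
$x\in X$ form a filter $\VV_d$ containing the cofinite sets.  It is an
ultrafilter, by Lemma~\ref{dense} and Proposition~\ref{noreals}.  The
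projection $\U$ of $\G$ to $D$ is non-principal, because the columns
are in $\I$.  If $Q(a,x)\in\G$, then $a\in\U$ and $b^x_d\in\VV_d$ for
all $d$.  Hence $\G\sse\U\sm_d\VV_d$, and equality holds because $\G$
is an ultrafilter.
\end{proof}

Propositions~\ref{analytic}, \ref{noreals}, and \ref{issum} complete
the proof of Theorem~\ref{sharp}.

\section{Maximal and Non-maximal Tukey Types}\label{sec:tukey}

It remains to prove Theorem~\ref{tukey}.  For part (1), we show that
$\G$ becomes basically generated in a further extension with the same
reals.  The idea of comparing $\G$ with a sum of generically added
ultrafilters is Raghavan's \cite[Section~5]{bdr}.

Call an ultrafilter \emph{strongly basically generated} if it is
basically generated by a base closed under finite intersections.  We
use the following known facts.
\begin{itemize}
\item P-points are strongly basically generated, and so is
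  $\U\sm_n\VV_n$ whenever $\U$ and all $\VV_n$ are
  \cite[Theorems~14 and 16]{dt}.
\item If $\W$ is basically generated, then
  $[\omega_1]^{<\omega}\not\le_T\W$; see the proof of
  \cite[Theorem~18]{dt}.
\item Suppose $\W$ is strongly basically generated and $\VV\le_T\W$.
  Then there are a family $P$ of finite sets and a map $g:P\to\omega$
  such that $\VV$ is the image under $g$ of the filter generated by
  the sets $P\cap[A]^{<\omega}$ for $A\in\W$ \cite[Theorem~17]{rt}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{tukey}\textup{(1)}]
An iterated sum $\I$ is described by a well-founded tree
$T\sse\omega^{<\omega}$ with an $F_\sigma$ ideal $\J_s$ attached to
each non-leaf $s$.  Such a node has all the $s^\frown n$ as children,
and either all or none of them are leaves.  A set $A$ of leaves is
\emph{positive at} a leaf $s$ if $s\in A$.  It is positive at a
non-leaf $s$ if
\[
A^s=\{n:A\text{ is positive at }s^\frown n\}\notin\J_s.
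\]
The ideal $\I$ consists of the sets of leaves not positive at the
root.

Let $\mathbb Q$ be the set of families $\vec a=\langle a_s\rangle$,
indexed by the non-leaves, with $a_s\in\Pset(\omega)-\J_s$.  Order it
by $\sse^*$ in each coordinate.  By Mazur's theorem \cite{mazur},
$\J_s$ is the family of sets on which some lower semicontinuous
submeasure is finite.  A decreasing sequence of $\J_s$-positive sets
therefore has a positive pseudo-intersection, obtained by taking from
the $n$th set a finite subset of submeasure at least $n$.  So
$\mathbb Q$ is countably closed.

Let $H\sse\mathbb Q$ be generic, and let $\U_s$ consist of the sets
almost including $a_s$ for some $\vec a\in H$.  Given countably many
subsets of $\omega$, there are densely many $\vec a$ such that $a_s$
is almost included in or almost disjoint from each of them.  So $\U_s$
is a P-point in $V[H]$, and it is disjoint from $\J_s$.  Let $\W$ be
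the ultrafilter on the leaves obtained by summing the $\U_s$ along
$T$.  By induction on $T$, it is disjoint from $\I$ and strongly
basically generated in $V[H]$.

We check that $\W$ is $\PI$-generic over $V$.  Let $Q(\vec a)$ be the
set of leaves $t$ with $t(i)\in a_{t\restr i}$ for all $i<|t|$.  This
set is $\I$-positive, and it is in $\W$ if $\vec a\in H$.  Given a
positive $A\sse Q(\vec a)$, put $a'_s=A^s$ if $A$ is positive at $s$,
and $a'_s=a_s$ otherwise.  Then $\vec a\,'\le\vec a$ and
$Q(\vec a\,')\sse A$.  It follows that $\W$ meets each dense subset of
$\PI$ in $V$.  Taking all $a_s=\omega$, we also see that any given
condition of $\PI$ can be forced into $\W$.  So $\PI$ adds no reals,
and it suffices to prove the remaining assertions for $\W$ in
$V[\W]$.

The models $V\sse V[\W]\sse V[H]$ have the same reals and the same
$\omega_1$.  Given an $\omega_1$-indexed family in $V[\W]$ of members
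of $\W$, there is in $V[H]$ a countably infinite set of indices over
which the intersection is in $\W$.  This set of indices is in $V$.
Thus $[\omega_1]^{<\omega}\not\le_T\W$ in $V[\W]$.

If $\VV\le_T\W$ in $V[\W]$, then the same monotone cofinal map
witnesses this in $V[H]$.  So $\VV$ is obtained from $\W$ and a pair
$(P,g)$ as in the third fact above.  The pair is coded by a real and
hence lies in $V[\W]$, where it defines $\VV$ in the same way.  There
are only $\cc$ such pairs.
\end{proof}

If $\I=\J\sm_n\I_n$, then the first projection is neither constant nor
finite-to-one on any positive set, so $\G$ is not a P-point.
Theorems~\ref{main} and \ref{tukey} therefore give the following.

\begin{cor}
Let $\I=\J\sm_n\I_n$, where $\J$ is $F_\sigma$ and the $\I_n$ are
iterated sums of $F_\sigma$ ideals.  Then, in $V[\G]$, the ultrafilter
$\G$ is a weak P-point that is neither Tukey above
$[\omega_1]^{<\omega}$ nor Tukey below any basically generated
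ultrafilter.
\end{cor}

The last example rests on Guzm\'an's observation, reported in
\cite[Section~2]{cz}, that an ultrafilter whose dual ideal is
Kat\v etov above the density zero ideal has the maximal Tukey type.
We give a direct proof of the variant we need.

\begin{proof}[Proof of Theorem~\ref{tukey}\textup{(2)}]
Let $X=\{(n,e):n\in\omega,\ e\sse2^n\}$, where $2^n$ is the set of
binary sequences of length $n$.  For $a\sse X$, let $\mu_n(a)$ be the
proportion of sets $e\sse2^n$ with $(n,e)\in a$.  The ideal
$\mathcal Z=\{a:\lim_n\mu_n(a)=0\}$ is $F_{\sigma\delta}$, so the
ideal $\I=\Fin\sm_m\mathcal Z$ on $\omega\times X$ is
$F_{\sigma\delta\sigma}$.  Given decreasing $\I$-positive sets $A_k$,
choose $m_0<m_1<\cdots$ with $A_k(m_k)\notin\mathcal Z$.  Then
$\bigcup_k\{m_k\}\times A_k(m_k)$ is positive and is included modulo
$\I$ in each $A_k$.  So the quotient is countably closed.

For $x\in2^\omega$, let $A_x$ be whichever of
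$\omega\times\{(n,e):x\restr n\in e\}$ and its complement lies in
$\G$.  For $k$ distinct reals $x$, each section of the intersection of
the corresponding $A_x$ has $\mu_n$-measure $2^{-k}$ for all large
$n$.  So the intersection of any infinitely many of the $A_x$ is in
$\I$.  Hence $[\cc]^{<\omega}\le_T\G$ in $V[\G]$.
\end{proof}

\end{document}
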